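\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Ultrafilters on the Turing degrees above the Martin measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the Rudin--Keisler order on ultrafilters on the Turing degrees under the Axiom of Determinacy. We show that the Martin measure is not maximal in this order, which answers a question of Lutz and Siskind. In fact the order is directed, and above each of its elements there is a strictly increasing chain of length $\omega_1$. The ultrafilters in these chains concentrate on the $1$-generic degrees, and the Turing jump maps each of them to the Martin measure. We then show that some ultrafilter strictly above the Martin measure has the same ultrapowers of the ordinals as the Martin measure.
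\end{abstract}

\maketitle

\section{Introduction}

This paper concerns definable maps between Turing degrees and the ultrafilters on which they act. We work throughout in $\mathsf{ZF}+\AD+\mathsf{DC}_{\mathbb{R}}$. Martin (\cite{Martin}) proved that every set of Turing degrees contains a cone or is disjoint from one. The cones therefore generate an ultrafilter $U_M$ on the set $\D$ of Turing degrees, called the \emph{Martin measure}. Martin's conjecture proposes a classification of the Turing invariant functions modulo $U_M$. It has been proved for uniformly invariant functions (see \cite{Steel} and \cite{SlSt}), and it is closely tied to the theory of countable Borel equivalence relations (see \cite{MSS}, and the recent preprints \cite{MeasureMC} and \cite{Nonuniv}).

Lutz and Siskind (\cite{LS}) approached the first part of the conjecture through the Rudin--Keisler order $\leq_{\RK}$. Assuming uniformization, they showed that this part is equivalent to the statement that $U_M$ is the only nonprincipal ultrafilter $U$ on $\D$ with $U\leq_{\RK}U_M$. They also considered the opposite direction. The conull sets and the comeager sets give two more ultrafilters on $\D$, and they showed that neither lies above $U_M$. This led to the following problem (see \cite{LS} and \cite{Lutz}).

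\begin{problem}\label{prob}
Is the Martin measure maximal in the Rudin--Keisler order on ultrafilters on the Turing degrees?
\end{problem}

On other sets it is easy to get above $U_M$, for example by taking the product $U_M\otimes U_M$ on $\D\times\D$. The difficulty is to return to $\D$. The obvious attempt fails, since the join operation sends $U_M\otimes U_M$ back to $U_M$.

We show that the answer to Problem~\ref{prob} is negative, and that no other ultrafilter on $\D$ is maximal either. Our main theorem reads as follows.

\begin{theorem}\label{thm:main1}
The Rudin--Keisler order on ultrafilters on $\D$ is directed and has no maximal element. Moreover, for every ultrafilter $U$ on $\D$ there are ultrafilters $V_\alpha$ on $\D$, for $\alpha<\omega_1$, such that:
\begin{enumerate}
\item[(i)] $U\leq_{\RK}V_\alpha<_{\RK}V_\beta$ whenever $\alpha<\beta<\omega_1$;
\item[(ii)] each $V_\alpha$ contains the set of $1$-generic degrees;
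\item[(iii)] the image of each $V_\alpha$ under the Turing jump is $U_M$.
\end{enumerate}
\end{theorem}

The members of this chain are told apart by their ordinal-valued functions. One might hope that the Martin measure is at least maximal among the ultrafilters which have no new functions of this kind. Our second theorem shows that this fails too.

\begin{theorem}\label{thm:main2}
There are an ultrafilter $V$ on $\D$ and a map $p\colon\D\to\D$ with $p_*V=U_M$ such that:
\begin{enumerate}
\item[(i)] $V\not\leq_{\RK}U_M$;
\item[(ii)] for every ordinal $\kappa$, composition with $p$ induces an order isomorphism from the ultrapower $\kappa^{\D}/U_M$ onto $\kappa^{\D}/V$.
\end{enumerate}
\end{theorem}

Both theorems come from a technical theorem which lifts any ultrafilter on the hereditarily countable sets to an ultrafilter on $\D$. To describe a hereditarily countable set, we list its transitive closure generically in order type $\Z$ and forget the origin. The resulting equivalence relation on codes is hyperfinite, so its classes can be represented by Turing degrees. The use of Baire category on the enumerations of a countable set is an old idea, found for example in Friedman's work on Borel diagonalization (\cite{Friedman}) and in the generic codes of Kechris and Woodin (\cite{KW}).

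In Section~\ref{sec:prel} we fix notation and collect the consequences of determinacy that we need. In Section~\ref{sec:coding} we represent the classes of a hyperfinite equivalence relation by $1$-generic degrees. Section~\ref{sec:tech} contains the technical theorem. In Section~\ref{sec:above} we deduce Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Preliminaries}\label{sec:prel}

For background we refer to \cite{Kechris} and \cite{Kanamori}. A \emph{real} is a subset of $\omega$, identified with an element of $2^\omega$. Its Turing degree $\deg(x)$ is a countable set of reals. A \emph{cone} is a set of the form $\{d\in\D\colon d\geq b\}$. A real is \emph{$1$-generic} if, for every computably enumerable set $W$ of binary strings, it has an initial segment which is in $W$ or has no extension in $W$. A degree is $1$-generic if it contains such a real.

We write $\HC$ for the set of all sets with countable transitive closure. Thus $\D$ and $\D\times\D$ are subsets of $\HC$. An ultrafilter on a subset of $\HC$ will also be regarded as an ultrafilter on $\HC$.

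\begin{definition}
Let $U$ and $V$ be ultrafilters on sets $I$ and $J$ respectively.
\begin{enumerate}
\item For $g\colon J\to I$, the \emph{image} of $V$ is $g_*V=\{A\subseteq I\colon g^{-1}(A)\in V\}$.
\item We write $U\leq_{\RK}V$ if $U=g_*V$ for some $g$, and $U<_{\RK}V$ if in addition $V\not\leq_{\RK}U$.
\item The \emph{product} $U\otimes V$ is the ultrafilter on $I\times J$ given by
$$A\in U\otimes V\iff\{i\colon\{j\colon(i,j)\in A\}\in V\}\in U.$$
\end{enumerate}
\end{definition}

The two projections show that $U,V\leq_{\RK}U\otimes V$. Since ultrafilters are maximal filters, to prove $g_*V=U$ it is enough to check that $g^{-1}(A)\in V$ for all $A$ in a family generating $U$.

For $\alpha<\omega_1$, let $Q_\alpha$ be the set of all $s\colon\alpha\to\omega_1$ such that each $s(\gamma)$ is a limit ordinal greater than $\sup_{\xi<\gamma}s(\xi)$. Let $\mu_\alpha$ be the filter on $Q_\alpha$ generated by the sets
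$$\{s\in Q_\alpha\colon\ran(s)\subseteq C\},\qquad C\subseteq\omega_1\text{ closed unbounded}.$$
In particular, $Q_0$ is a singleton and $\mu_1$ is the closed unbounded filter.

We use the following standard consequences of $\AD$.

\begin{theorem}\label{thm:AD}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(Martin \cite{Martin})} $U_M$ is an ultrafilter.
\item[(ii)] {\rm(see \cite[\S\S27--28]{Kanamori})} Every subset of a Polish space has the Baire property, every ultrafilter is countably complete, and $\omega_1$ is regular.
\item[(iii)] {\rm(by (ii) and the Kuratowski--Ulam theorem; see \cite[\S8]{Kechris})} A wellordered union of meager subsets of a Polish space is meager.
\item[(iv)] {\rm(Martin; see \cite{Jackson})} For every $\alpha<\omega_1$, $\mu_\alpha$ is an ultrafilter.
\end{enumerate}
\end{theorem}

Clause (iv) is the closed unbounded form of the partition relation $\omega_1\to(\omega_1)^\alpha_2$. The elements of $Q_\alpha$ are the functions called \emph{of the correct type} in \cite{Jackson}. The requirement of uniform cofinality $\omega$ made there is automatic here, because $\ran(s)$ is bounded by a countable ordinal.

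\begin{lemma}\label{lem:mu}
Let $\alpha\leq\beta<\omega_1$.
\begin{enumerate}
\item[(i)] The map $s\mapsto s\res\alpha$ sends $\mu_\beta$ to $\mu_\alpha$.
\item[(ii)] For every $\psi\colon Q_\alpha\to\omega_1$, we have $\{s\in Q_{\alpha+1}\colon\psi(s\res\alpha)<s(\alpha)\}\in\mu_{\alpha+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the preimage of a generating set contains a generating set. The set in (ii) meets every generating set, since we may choose $s\res\alpha$ in $C$ first and then take $s(\alpha)$ to be a sufficiently large limit ordinal in $C$. As $\mu_{\alpha+1}$ is an ultrafilter, the set belongs to it.
\end{proof}

A Borel equivalence relation $F$ is \emph{hyperfinite} if $F=\bigcup_nF_n$ for Borel equivalence relations $F_0\subseteq F_1\subseteq\cdots$ all of whose classes are finite. The basic example is the relation $E_0$ of eventual equality on $2^\omega$.

\begin{theorem}[Slaman--Steel \cite{SlSt}, Weiss \cite{Weiss}; see {\cite[Theorem 5.1]{DJK}}]\label{thm:Z}
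The orbit equivalence relation of any Borel action of $\Z$ on a standard Borel space is hyperfinite.
\end{theorem}

\section{Coding by generic degrees}\label{sec:coding}

Dougherty, Jackson and Kechris (\cite{DJK}) showed that every hyperfinite equivalence relation is Borel reducible to $E_0$. We need a reduction whose values compute their arguments, and a coding of the same kind provides one.

\begin{lemma}\label{lem:E0}
Let $F$ be a hyperfinite Borel equivalence relation on $2^\omega$. There is a map $c\colon2^\omega\to2^\omega$ such that for all $x,y\in2^\omega$,
$$xFy\iff c(x)E_0c(y),\qquad\text{and}\qquad x\leq_Tc(x).$$
\end{lemma}

\begin{proof}
Let $(F_n)$ witness that $F$ is hyperfinite, and list each $F_n$-class in lexicographic order. Let $w_x(n)\in\omega$ code the following finite data: for each member of $[x]_{F_n}$, taken in order, its first $n$ bits and its position in the list of $[x]_{F_{n+1}}$.

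The number $w_x(n)$ depends only on $[x]_{F_n}$. Hence $xFy$ implies that $w_x$ and $w_y$ eventually agree. On the other hand, for any $m$, the sequence $(w_x(n))_{n\geq m}$ computes the list of the members of $[x]_{F_m}$. To find the first $k$ bits of the $i$th member, follow its position up to level $\max(k,m)$ and read the bits recorded there. Thus $x\leq_Tw_x$, and if $w_x$ and $w_y$ agree from $m$ on, then $[x]_{F_m}=[y]_{F_m}$.

Let $c(x)=\{\langle n,w_x(n)\rangle\colon n\in\omega\}$. Then $c(x)\equiv_Tw_x$, and $c(x)E_0c(y)$ exactly when $w_x$ and $w_y$ eventually agree.
\end{proof}

The next lemma is a routine combination of the constructions of Kleene--Post \cite{KP} and Friedberg \cite{Friedberg}.

\begin{lemma}\label{lem:generic}
There is a map $\pi\colon2^\omega\to2^\omega$ such that for all $x,y\in2^\omega$, the real $\pi(x)$ is $1$-generic, $x\leq_T\pi(x)'$, and
$$xE_0y\iff\pi(x)\equiv_T\pi(y).$$
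\end{lemma}

\begin{proof}
Let $(W_e)$ and $(\Phi_e)$ be the standard enumerations of the computably enumerable sets of strings and of the Turing functionals. Computably in $\varnothing'$, we build strings $s_n^0,s_n^1$ of equal length, with $s_n^i$ beginning with $i$. We then set
$$\pi(x)=s_0^{x(0)}s_1^{x(1)}s_2^{x(2)}\cdots.$$

At stage $n$, let $L_n$ be the finite set of all concatenations $s_0^{i_0}\cdots s_{n-1}^{i_{n-1}}$. Start with $t^0=(0)$ and $t^1=(1)$. For each $u,v\in L_n$, $i<2$ and $e\leq n$ in turn, perform the following two steps.
\begin{enumerate}
\item[(a)] If some extension of $ut^i$ is in $W_e$, extend $t^i$ so that $ut^i\in W_e$.
\item[(b)] Let $m=|vt^{1-i}|$. If $\Phi_e^{ut}(m)$ converges for some $t\supseteq t^i$, replace $t^i$ by such a $t$, and append to $t^{1-i}$ a bit different from $\Phi_e^{ut}(m)$.
\end{enumerate}
At the end, pad $t^0$ and $t^1$ with zeros to the same length and call the results $s_n^0$ and $s_n^1$.

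Step (a) makes every $\pi(x)$ $1$-generic. The lengths of the blocks are computable in $\varnothing'$, and $x(n)$ is the first bit of the $n$th block of $\pi(x)$. Therefore $x\leq_T\pi(x)\oplus\varnothing'\leq_T\pi(x)'$.

If $xE_0y$, then $\pi(x)E_0\pi(y)$, and so $\pi(x)\equiv_T\pi(y)$. Otherwise, given $e$, choose $n\geq e$ with $x(n)\neq y(n)$. Consider step (b) at stage $n$, where $i=x(n)$ and $u,v$ consist of the first $n$ blocks of $\pi(x),\pi(y)$. It ensures that $\Phi_e^{\pi(x)}(m)$ diverges or differs from $\pi(y)(m)$. Hence $\pi(y)\not\leq_T\pi(x)$.
\end{proof}

Composing the two maps gives the following.

\begin{corollary}\label{cor:theta}
Let $F$ be a hyperfinite Borel equivalence relation on $2^\omega$. There is a map $\theta$ from $2^\omega$ to the $1$-generic degrees such that for all $x,y\in 2^\omega$,
$$xFy\iff\theta(x)=\theta(y),\qquad\text{and}\qquad\deg(x)\leq\theta(x)'.$$
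\end{corollary}

\section{The technical theorem}\label{sec:tech}

For $a\in\HC$, let $T_a$ be the least transitive set including $a\cup\omega$. It is countably infinite, and $b\subseteq a$ implies $T_b\subseteq T_a$.

\begin{theorem}[The Technical Theorem]\label{thm:tech}
There are a map $p\colon\D\to\HC$ and a family $(\G_a)_{a\in\HC}$ of ultrafilters on $\D$ with the following properties.
\begin{enumerate}
\item For each $a$, $p^{-1}(\{a\})\in\G_a$, and $\G_a$ contains no countable set.
\item For each $a$, $\G_a$ contains the set of all $1$-generic degrees $d$ such that $d'$ computes every real in $T_a$.
\item For each $a$, every function from $\D$ to the ordinals is constant on a set in $\G_a$.
\item If $f\colon\HC\to\HC$ satisfies $f(a)\subseteq a$ for all $a$, then there is $g\colon\D\to\D$ such that $g_*\G_a=\G_{f(a)}$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the disjoint union of $\Z\times\Z$, $\Z$ and $\Z\times\omega$. Identify $\Omega$ computably with $\omega$, so that subsets of $\Omega$ are reals. The group $\Z$ acts on $\Omega$ by translating all the $\Z$-coordinates, and hence acts on $2^\Omega$. By Theorem~\ref{thm:Z}, the orbit equivalence relation $F$ is hyperfinite. Fix $\theta$ for $F$ as in Corollary~\ref{cor:theta}.

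Give $T_a$ the discrete topology, so that $T_a^\Z$ is a perfect Polish space. Let $X_a$ be the set of all $y\in T_a^\Z$ which take every value in $T_a$ at infinitely many positive and infinitely many negative positions. It is a dense $G_\delta$ set, invariant under the shift. For $y\in X_a$, define a subset of $\Omega$ by its three parts:
$$k_a(y)=\big(\{(m,n)\colon y_m\in y_n\},\ \{n\colon y_n\in a\},\ \{(n,j)\in\Z\times\omega\colon y_n=j\}\big).$$
The map $k_a$ commutes with the actions of $\Z$. Put $\delta_a(y)=\theta(k_a(y))$.

We claim that for $y\in X_a$ and $z\in X_b$,
\begin{equation}\tag{$*$}
\delta_a(y)=\delta_b(z)\iff a=b\text{ and $z$ is a shift of $y$}.
\end{equation}
The implication from right to left is clear. If $\delta_a(y)=\delta_b(z)$, then after shifting $z$ we may assume that $k_a(y)=k_b(z)$. Let $R$ be the first part of this code. It is a wellfounded relation on $\Z$. Since $y$ and $z$ enumerate transitive sets, we have $y_n=\{y_m\colon mRn\}$ and $z_n=\{z_m\colon mRn\}$ for all $n$. By induction on $R$ we get $y=z$. The second part of the code now gives $a=b$. This proves $(*)$.

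By $(*)$, we may define $p(\delta_a(y))=a$ for $a\in\HC$ and $y\in X_a$. Let $p(d)=\varnothing$ for all other degrees $d$. Define
$$\G_a=\{A\subseteq\D\colon\delta_a^{-1}(A)\text{ is comeager in }T_a^\Z\}.$$
For any $A$, the set $\delta_a^{-1}(A)$ is shift-invariant and has the Baire property. Any nonempty open subset of $T_a^\Z$ has a shift meeting any other. By the topological zero-one law (\cite[Theorem 8.46]{Kechris}), $\delta_a^{-1}(A)$ is meager or comeager. Thus $\G_a$ is an ultrafilter.

For (1), $p\circ\delta_a$ has constant value $a$ on $X_a$. Also, by $(*)$, the preimage under $\delta_a$ of a single degree is at most one shift orbit, which is meager. So $\G_a$ is nonprincipal, and by countable completeness it contains no countable set.

For (2), let $y\in X_a$ and let $x\in T_a$ be a real, say $x=y_n$. Given $j\in\omega$, search the third part of $k_a(y)$ for some $m$ with $y_m=j$. Then $j\in x$ exactly when $(m,n)$ is in the first part. So $x\leq_Tk_a(y)$, and hence $\deg(x)\leq\delta_a(y)'$. The degree $\delta_a(y)$ is $1$-generic by the choice of $\theta$.

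For (3), let $\varphi$ be an ordinal-valued function on $\D$. By Theorem~\ref{thm:AD}(iii), some fiber of $\varphi\circ\delta_a$ is nonmeager. By the zero-one law, it is comeager.

It remains to prove (4). Fix $a$ and let $b=f(a)$. For $y\in X_a$, let $r_a(y)$ be the sequence obtained by deleting all entries not in $T_b$ and closing the gaps, with the first surviving entry at a nonnegative position placed at $0$. Then $r_a\colon X_a\to X_b$ is continuous and maps each shift orbit into a shift orbit.

We check that if $O\subseteq T_b^\Z$ is open and dense, then $r_a^{-1}(O)$ is dense in $X_a$. Let a pattern $u\colon[-m,m]\to T_a$ be given. It determines a finite pattern $v$, on a possibly empty interval $[-i,j)$, which $r_a(y)$ extends whenever $y$ extends $u$. Add finitely many entries from $T_b$ to the left and right ends of $v$ so that every extension of the new pattern lies in $O$. Add the same entries to the corresponding ends of $u$. Every $y\in X_a$ extending the result satisfies $r_a(y)\in O$, as required.

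It follows that preimages of comeager sets under $r_a$ are comeager. By $(*)$, the formula
$$g(\delta_a(y))=\delta_{f(a)}(r_a(y))\qquad(a\in\HC,\ y\in X_a)$$
defines a function, which we extend to $\D$ by a constant value. If $A\in\G_{f(a)}$, then $\delta_a^{-1}(g^{-1}(A))=r_a^{-1}(\delta_{f(a)}^{-1}(A))$ is comeager. Hence $g_*\G_a=\G_{f(a)}$.
\end{proof}

Fix $p$ and $(\G_a)$ as in the theorem for the rest of the paper.

\begin{definition}
The \emph{lift} of an ultrafilter $W$ on $\HC$ is the ultrafilter
$$W^*=\{A\subseteq\D\colon\{a\colon A\in\G_a\}\in W\}$$
on $\D$. For an ordinal-valued function $\varphi$ on $\D$ and $a\in\HC$, we write $\varphi^\flat(a)$ for the value which $\varphi$ takes on a set in $\G_a$.
\end{definition}

\begin{corollary}\label{cor:lift}
Let $W$ be an ultrafilter on $\HC$.
\begin{enumerate}
\item[(i)] $p_*W^*=W$. In particular, $W\leq_{\RK}W^*$.
\item[(ii)] $W^*$ contains the set of $1$-generic degrees.
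\item[(iii)] For every ordinal-valued $\varphi$ on $\D$, $\varphi=\varphi^\flat\circ p$ on a set in $W^*$.
\item[(iv)] If $f\colon\HC\to\HC$ and $f(a)\subseteq a$ for all $a$, then $(f_*W)^*\leq_{\RK}W^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:tech}(1), $p^{-1}(B)\in\G_a$ exactly when $a\in B$. This gives (i). The set of $1$-generic degrees and the set $\{d\colon\varphi(d)=\varphi^\flat(p(d))\}$ belong to every $\G_a$, which gives (ii) and (iii). For (iv), take $g$ as in Theorem~\ref{thm:tech}(4). Then
$$A\in g_*W^*\iff\{a\colon A\in\G_{f(a)}\}\in W\iff A\in(f_*W)^*.$$
\end{proof}

\section{Ultrafilters above the Martin measure}\label{sec:above}

To separate the members of our chain we use the following descent argument.

\begin{lemma}\label{lem:descent}
Let $W$ be an ultrafilter on $\HC$, and let $g\colon\D\to\HC$ satisfy $g_*W^*=W$. There is no $h\colon\D\to\omega_1$ such that, for every $\psi\colon\HC\to\omega_1$, we have $\psi\circ g<h$ on a set in $W^*$.
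\end{lemma}

\begin{proof}
Suppose that $h$ is such a function. Define $\psi_0=h^\flat$ and $\psi_{n+1}=(\psi_n\circ g)^\flat$. We show by induction that $\psi_{n+1}<\psi_n$ on a set in $W$. By Corollary~\ref{cor:lift}(iii), on a set in $W^*$ we have
$$\psi_1\circ p=\psi_0\circ g<h=\psi_0\circ p.$$
Since $p_*W^*=W$, this gives the case $n=0$. Assume the claim for $n$. Since $g_*W^*=W$, on a set in $W^*$ we have
$$\psi_{n+2}\circ p=\psi_{n+1}\circ g<\psi_n\circ g=\psi_{n+1}\circ p,$$
which gives the claim for $n+1$. By countable completeness of $W$, there is $a$ with $\psi_0(a)>\psi_1(a)>\cdots$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If $U$ and $V$ are ultrafilters on $\D$, then $(U\otimes V)^*$ is an ultrafilter on $\D$ above both. So the order is directed. The absence of maximal elements follows from (i), since $U\leq_{\RK}V_0<_{\RK}V_1$.

Now fix $U$. For $\alpha<\omega_1$, define $\iota_\alpha\colon\D\times\D\times Q_\alpha\to\HC$ by
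$$\iota_\alpha(d,e,s)=\{(d,e)\}\cup\ran(s).$$
The ordered pair $(d,e)$ is not an ordinal and $s$ is increasing, so $\iota_\alpha$ is injective. Let
$$W_\alpha=(\iota_\alpha)_*\big((U\otimes U_M)\otimes\mu_\alpha\big),\qquad V_\alpha=W_\alpha^*.$$
Then $U\leq_{\RK}W_\alpha\leq_{\RK}V_\alpha$, and (ii) holds by Corollary~\ref{cor:lift}(ii).

For (iii), fix a degree $b$. If $a=\iota_\alpha(d,e,s)$ with $e\geq b$, then $e\subseteq T_a$. By Theorem~\ref{thm:tech}(2), $\G_a$ contains the set $\{c\in\D\colon c'\geq b\}$. The set of such $a$ is in $W_\alpha$, so $\{c\colon c'\geq b\}\in V_\alpha$. Thus the image of $V_\alpha$ under the jump contains every cone, and therefore equals $U_M$.

For (i), let $\alpha<\beta$. Let $f(a)$ be obtained from $a$ by removing all the ordinals in $a$ beyond the first $\alpha$ of them. Then $f(a)\subseteq a$ and $f(\iota_\beta(d,e,s))=\iota_\alpha(d,e,s\res\alpha)$. By Lemma~\ref{lem:mu}(i), $f_*W_\beta=W_\alpha$. Hence $V_\alpha\leq_{\RK}V_\beta$ by Corollary~\ref{cor:lift}(iv).

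Suppose that also $V_\beta\leq_{\RK}V_\alpha$. Then
$$(U\otimes U_M)\otimes\mu_{\alpha+1}\leq_{\RK}W_\beta\leq_{\RK}V_\beta\leq_{\RK}V_\alpha.$$
Let $c\mapsto(d_c,e_c,s_c)$ be a map on $\D$ sending $V_\alpha$ to the ultrafilter on the left. Put
$$g(c)=\iota_\alpha(d_c,e_c,s_c\res\alpha),\qquad h(c)=s_c(\alpha).$$
By Lemma~\ref{lem:mu}(i), $g_*V_\alpha=W_\alpha$. Given $\psi\colon\HC\to\omega_1$, apply Lemma~\ref{lem:mu}(ii) to the function $\psi(\iota_\alpha(d,e,\cdot))$ for each pair $(d,e)$. This shows that $\psi\circ g<h$ on a set in $V_\alpha$, contrary to Lemma~\ref{lem:descent}.
\end{proof}

Ordinals cannot be used to prove Theorem~\ref{thm:main2}. We use instead the theorem of Lutz and Siskind on measure preserving functions. We need it for maps on degrees which are not assumed to come from maps on reals, so we include a proof. It combines Martin's cone game with the perfect set game of Davis (\cite{Davis}).

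\begin{theorem}[Lutz--Siskind \cite{LS}]\label{thm:LS}
If $q\colon\D\to\D$ and $q_*U_M=U_M$, then $q(d)\geq d$ on a cone.
\end{theorem}

\begin{proof}
The hypothesis says that for each degree $b$, $q(d)\geq b$ on a cone. Consider the following game, which starts with the empty string $t_0$. In round $n$, player I plays a bit $x(n)$ and a string $u_n\supseteq t_n$. Player II answers with a bit $y(n)$, and we set $t_{n+1}=u_n{}^\smallfrown y(n)$. Let $z=\bigcup_nt_n$. Player I wins if
$$y\leq_Tx\qquad\text{and}\qquad\deg(z)\leq q(\deg(x)).$$

Let $\tau$ be a strategy for II. Choose $z\not\leq_T\tau$, and then $x\geq_T\tau\oplus z$ with $\deg(z)\leq q(\deg(x))$. Player I will play the bits of $x$ while keeping $t_n\subseteq z$. At round $n$, there is $k\geq|t_n|$ such that $\tau$ answers the move $(x(n),z\res k)$ with $z(k)$. Otherwise $z(k)$ would be the opposite of that answer for every $k\geq|t_n|$, and $\tau$ would compute $z$. Let I use the least such $k$. The resulting play is computable from $x$, so I wins it. Thus II has no winning strategy.

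By $\AD$, player I has a winning strategy $\sigma$. Let $y\geq_T\sigma$ satisfy $q(\deg(y))\geq\deg(\sigma)$; this holds on a cone. Let II play $y$ against $\sigma$, producing $x$ and $z$. Then $x\leq_T\sigma\oplus y\equiv_Ty\leq_Tx$, so $\deg(z)\leq q(\deg(y))$. Moreover $y\leq_T\sigma\oplus z$, because $\sigma$ and $y\res n$ give $u_n$, and $y(n)=z(|u_n|)$. Hence $\deg(y)\leq q(\deg(y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $V=U_M^*$. We use the map $p$ of Theorem~\ref{thm:tech}, with every value that is not a degree replaced by the computable degree. This changes $p$ only outside a set in $V$. We still have $p_*V=U_M$, and $p^{-1}(\{a\})\in\G_a$ for every degree $a$.

Since $p_*V=U_M$, composition with $p$ induces an order embedding of $\kappa^{\D}/U_M$ into $\kappa^{\D}/V$. It is onto by Corollary~\ref{cor:lift}(iii). This proves (ii).

For (i), suppose that $f_*U_M=V$ for some $f\colon\D\to\D$. Let
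$$A=\{d\in\D\colon d\neq f(e)\text{ for all }e\leq p(d)\}.$$
There are only countably many degrees below any degree $a$. Hence $A$ contains all but countably many elements of $p^{-1}(\{a\})$, and $A\in\G_a$ by Theorem~\ref{thm:tech}(1). Therefore $A\in V$, and $f(e)\in A$ on a cone.

On the other hand, $(p\circ f)_*U_M=U_M$. By Theorem~\ref{thm:LS}, $e\leq p(f(e))$ on a cone, and $f(e)\notin A$ for every such $e$. This is a contradiction.
\end{proof}

\begin{remark}
The ultrafilters on $\D$ also bound all ultrafilters on orbit spaces. Let a Polish group $G$ act on a set $X\subseteq2^\omega$, let $U$ be an ultrafilter on $X/G$, and let $\Gamma$ be a countable dense subgroup of $G$. For $A\subseteq X/\Gamma$ and $x\in X$, the set $\{g\in G\colon\Gamma gx\in A\}$ is invariant under left translation by $\Gamma$, so it is meager or comeager. Right translation shows that the alternative depends only on the orbit $Gx$. Let $W$ consist of those $A$ for which this set is comeager for $U$-almost all orbits. Then $W$ is an ultrafilter on $X/\Gamma\subseteq\HC$, and the map $\Gamma x\mapsto Gx$ sends it to $U$. Hence $U\leq_{\RK}W^*$.
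\end{remark}

\begin{remark}
Our results concern only the ultrafilters above $U_M$. They do not decide whether $U_M$ is minimal among the nonprincipal ultrafilters on $\D$, as Martin's conjecture predicts. We also do not know whether every countable set of ultrafilters on $\D$ has an upper bound on $\D$.
\end{remark}

\end{document}
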